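\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Power Sums of the Number of Fibonacci Partitions\\ without Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_F^{(p)}(N)$ be the sum of $r_F(n)^p$ over $0 \le n < N$, where $r_F(n)$ counts the partitions of $n$ into distinct Fibonacci numbers.
Using automata and the Perron--Frobenius theorem, Sanna showed that $S_F^{(p)}(N) \asymp_p N^{(\log \lambda_p)/\log \varphi}$ for each positive integer $p$, where $\lambda_p > 1$ and $\varphi$ is the golden ratio.

We give a one-page proof that needs neither tool and applies to real exponents as well.
It consists in cutting a binary word in two, which shows that a truncated power sum is multiplicative up to a factor $2^{p-1}$.
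We also give short proofs of Sanna's results that $\lambda_p^{1/p} \to \varphi^{1/2}$ and that $\lambda_p$ is an algebraic integer when $p$ is an integer.
\end{abstract}

\section{Introduction}

A \emph{Fibonacci partition} of an integer $n$ is a subset of $\{1,2,3,5,8,\dots\}$ with sum $n$.
Write $r_F(n)$ for the number of these partitions, and put
\begin{equation*}
	S_F^{(p)}(N) := \sum_{0 \le n < N} r_F(n)^p , \qquad \varphi := \frac{1+\sqrt5}{2} .
\end{equation*}
The order of magnitude of $S_F^{(p)}(N)$ was found by Chow and Slattery~\cite{CS} for $p = 1$, by Chow and Jones~\cite{CJ} for $p = 2$, and by Sanna~\cite{Sanna} for all positive integers $p$.
The main purpose of this note is to give a simpler proof of Sanna's theorem, in which $p$ need not be an integer.

\begin{theorem}\label{thm:main}
	For each real $p \ge 1$ there is a real number $\lambda_p \ge 2$ for which
	\begin{equation*}
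		S_F^{(p)}(N) \asymp_p N^{(\log \lambda_p)/\log \varphi} \qquad (N \to +\infty) .
	\end{equation*}
\end{theorem}

The only earlier proof for all integers $p$ that we know is Sanna's, which is also the one cited in the recent papers~\cite{CJ26,CKL}.
It runs $p$ copies of an automaton of Berstel~\cite{Berstel} in parallel, determines the $3 \cdot 2^p - 2$ accessible states by classifying the transitions, checks strong connectivity and aperiodicity, and applies the Perron--Frobenius theorem.
We replace all of these steps by one observation.
If the binary words of a given length that represent a given integer are cut at a fixed place, then their left parts represent at most two different integers.
The whole proof is contained in Sections~\ref{sec:words} and~\ref{sec:main}.

The ingredients have precedents.
The truncated sums $T_\ell$ of Section~\ref{sec:main} were studied by Stanley~\cite{Stanley}, who showed that their generating function is rational for integer $p$.
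For $p = 2$ he also used the fact that pairs of words of equal value can be concatenated.
Submultiplicativity of moment sums is a standard tool for self-similar measures, see Peres--Solomyak~\cite{PS} and Shmerkin~\cite{Shmerkin}.
The analogous growth exponent for the Bernoulli convolution of the golden ratio was determined by Lau and Ngai~\cite{LN}.

Sanna also proved two results about the constants $\lambda_p$.
They are not needed for Theorem~\ref{thm:main}, but they too have short proofs.
The first is the following limit, which is obtained in~\cite{Sanna} from a theorem of Blondel and Nesterov on the joint spectral radius.

\begin{theorem}\label{thm:limit}
	For each real $p \ge 1$ we have $\varphi^{p/2} \le \lambda_p \le \varphi^{p/2+1}$.
	In particular, $\lambda_p^{1/p} \to \varphi^{1/2}$ as $p \to +\infty$.
\end{theorem}

The second is that, for integer $p$, the number $\lambda_p$ is an effectively computable algebraic integer.
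We obtain this with an explicit polynomial of degree $3p+3$.

\begin{theorem}\label{thm:algebraic}
	For a positive integer $p$, define matrices $A$ and $B$ by
	\begin{equation*}
		A_{ij} := \binom{p-i}{j-i} + \binom{i}{j}, \qquad B_{ij} := \binom{p}{j} \qquad (0 \le i, j \le p) .
	\end{equation*}
	Then $\lambda_p$ is the greatest real root of the monic polynomial $\det(X^3 I - XA - B) \in \mathbb{Z}[X]$.
\end{theorem}

For $p = 2$ this polynomial is $X^2 (X-1)(X+1)^3 (X^3 - 2X^2 - 2X + 2)$, whose last factor is the cubic of Chow and Jones.

\subsection*{Notation}

For positive quantities, $g \asymp h$ means that $g/h$ eventually lies between two positive constants, which may depend on $p$ if we write $\asymp_p$.
We write $g \sim h$ if $g/h \to 1$.
The cardinality of a set $X$ is $|X|$.
By convention, $0^0 = 1$, and $\binom{n}{k} = 0$ unless $0 \le k \le n$.

\section{Preliminaries}

\subsection{Binary words and their values}\label{sec:words}

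As in~\cite{Sanna}, we index the Fibonacci numbers so that $f_1 = 1$, $f_2 = 2$, $f_3 = 3$, $f_4 = 5$, and so on.
By induction, for all $\ell \ge 1$,
\begin{equation}\label{eq:fib}
	f_1 + \cdots + f_\ell = f_{\ell+2} - 2, \qquad
	f_{\ell+1} - \varphi f_\ell = (-\varphi)^{-\ell-1}, \qquad
	\varphi^{\ell-1} \le f_\ell \le \varphi^\ell .
\end{equation}
The \emph{value} of a binary word $x = x_\ell \cdots x_1$ (leading zeros allowed) is $[x] := \sum_{i=1}^{\ell} x_i f_i$.
If $y$ is a binary word of length $m$, then the concatenation $xy$ satisfies
\begin{equation}\label{eq:concat}
	[xy] = [x0^m] + [y], \qquad 0 \le [y] < f_{m+2} .
\end{equation}
Part~(i) of the next lemma is known (cf.~\cite[Lemma~2.2]{Stanley} and~\cite[Lemma~2.1]{Kempton}).
Part~(ii) is a separation estimate in the spirit of Garsia~\cite{Garsia}.

\begin{lemma}\label{lem:shift}
	Let $x, x'$ be binary words of the same length, and let $m \ge 0$.
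	\begin{enumerate}
		\item[(i)] If $[x] = [x']$, then $[x0^m] = [x'0^m]$.
		\item[(ii)] If $[x] - [x'] \ge 2$, then $[x0^m] - [x'0^m] \ge f_{m+2}$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The integers $d_m := [x0^m] - [x'0^m] = \sum_i (x_i - x_i') f_{i+m}$ satisfy $d_{m+2} = d_{m+1} + d_m$, and~\eqref{eq:fib} gives
	\begin{equation*}
		|d_1 - \varphi d_0| < \sum_{i=1}^{\infty} \varphi^{-i-1} = 1 .
	\end{equation*}
	If $d_0 = 0$, then $d_1 = 0$, so $d_m = 0$ for all $m$.
	If $d_0 \ge 2 = f_2$, then $d_1 > 2\varphi - 1 > 2$, so $d_1 \ge 3 = f_3$, and the recurrence gives $d_m \ge f_{m+2}$ for all $m$.
\end{proof}

\subsection{Klarner's recursion}

This subsection is used only for Theorems~\ref{thm:limit} and~\ref{thm:algebraic}.
Put $q(n) := r_F(n-1)$, so that $q(0) = 0$, $q(1) = 1$, and $S_F^{(p)}(N) = \sum_{n=1}^N q(n)^p$.
The following is a symmetric form of a recursion due to Klarner (see~\cite[equations~(1) and~(2)]{Stockmeyer}).

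\begin{lemma}\label{lem:klarner}
	If $\ell \ge 1$ and $u, v \ge 0$ are integers with $u + v = f_\ell$, then $q(f_{\ell+1} + u) = q(u) + q(v)$.
\end{lemma}

\begin{proof}
	We count the Fibonacci partitions of $n := f_{\ell+1} + u - 1 < f_{\ell+2}$.
	Those containing $f_{\ell+1}$ correspond, by deleting that part, to the subsets of $\{f_1, \dots, f_\ell\}$ with sum $u - 1$.
	The others correspond, by taking complements in $\{f_1, \dots, f_\ell\}$, to the subsets with sum $f_{\ell+2} - 2 - n = v - 1$.
	Since $u - 1$ and $v - 1$ are less than $f_\ell$, the two counts are $q(u)$ and $q(v)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Divide the binary words of length $\ell \ge 1$ into \emph{classes} according to their value, and let
\begin{equation*}
	T_\ell := \sum_X |X|^p ,
\end{equation*}
where $X$ runs over these classes.
We claim that, with $C := 2^{p-1}$,
\begin{equation}\label{eq:mult}
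	T_\ell T_m \le T_{\ell+m} \le C\, T_\ell T_m \qquad (\ell, m \ge 1) .
\end{equation}

The words of length $\ell + m$ are partitioned into the \emph{blocks} $XY := \{xy : x \in X,\ y \in Y\}$, where $X$ and $Y$ are classes of words of lengths $\ell$ and $m$.
Since $|XY| = |X|\,|Y|$, the sum of $|XY|^p$ over all blocks is $T_\ell T_m$.
By~\eqref{eq:concat} and Lemma~\ref{lem:shift}(i), each block lies in a single class.

Now fix a class $Z$ of words of length $\ell + m$.
If $xy, x'y' \in Z$, with $x$ and $x'$ of length $\ell$, then
\begin{equation*}
	\bigl|[x0^m] - [x'0^m]\bigr| = \bigl|[y'] - [y]\bigr| < f_{m+2} ,
\end{equation*}
so $[x]$ and $[x']$ differ by at most $1$, by Lemma~\ref{lem:shift}(ii).
Thus at most two classes $X$ occur among the blocks $XY \subseteq Z$.
Each of them determines $Y$, because $[y] = [xy] - [x0^m]$.
Therefore \emph{every class is a block or a union of two blocks}.
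Since $a^p + b^p \le (a+b)^p \le C(a^p + b^p)$ for $a, b \ge 0$, summing over the classes gives~\eqref{eq:mult}.

Next we argue as in Fekete's lemma.
Iterating~\eqref{eq:mult} gives $T_m^{\ell} \le T_{\ell m} \le (C T_\ell)^m$, and so $T_m^{1/m} \le (C T_\ell)^{1/\ell}$ for all $\ell, m \ge 1$.
Hence $\lambda_p := \sup_{m \ge 1} T_m^{1/m}$ is finite, is at least $T_1 = 2$, and satisfies
\begin{equation}\label{eq:growth}
	C^{-1} \lambda_p^\ell \le T_\ell \le \lambda_p^\ell \qquad (\ell \ge 1) .
\end{equation}

It remains to compare $T_\ell$ with $S_F^{(p)}$.
The number of words of length $\ell$ and value $n$ is at most $r_F(n)$.
It equals $r_F(n)$ if $n < f_{\ell+1}$, and it vanishes if $n \ge f_{\ell+2}$.
Thus
\begin{equation*}
	S_F^{(p)}(f_{\ell+1}) \le T_\ell \le S_F^{(p)}(f_{\ell+2}) .
\end{equation*}
Given $N \ge 3$, choose $\ell \ge 1$ with $f_{\ell+2} \le N < f_{\ell+3}$.
Then $T_\ell \le S_F^{(p)}(N) \le T_{\ell+2}$ and $N \asymp \varphi^\ell$, so~\eqref{eq:growth} yields $S_F^{(p)}(N) \asymp_p \lambda_p^\ell \asymp_p N^{(\log \lambda_p)/\log \varphi}$. \qed

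\begin{remark}
	The same estimate holds for $0 < p < 1$.
	In that range the inequalities for $(a+b)^p$ are reversed.
	Hence so are~\eqref{eq:mult} and~\eqref{eq:growth}, now with $\lambda_p := \inf_{m \ge 1} T_m^{1/m}$.
	Moreover $\lambda_p \ge 2^p > 1$, because $T_m \ge (\sum_X |X|)^p = 2^{mp}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:limit}}

We compare the power sum with its largest term.
The next lemma is due to Stockmeyer~\cite{Stockmeyer}, who also works from Klarner's recursion.
We include a proof.

\begin{lemma}\label{lem:max}
	We have $q(n) \le \sqrt{n}$ for all $n \ge 0$, and $q(f_j^2) = f_j$ for all $j \ge 1$.
\end{lemma}

\begin{proof}
	The inequality holds for $n \le 1$.
	If $n \ge 2$, write $n = f_{\ell+1} + u$ with $\ell \ge 1$ and $0 \le u < f_\ell$, and put $v := f_\ell - u$.
	By Lemma~\ref{lem:klarner}, induction on $n$, the inequality $2\sqrt{uv} \le \varphi u + \varphi^{-1} v$, and~\eqref{eq:fib},
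	\begin{equation*}
		q(n)^2 \le (\sqrt{u} + \sqrt{v})^2 \le (1 + \varphi) u + \varphi v = u + \varphi f_\ell < n + 1 .
	\end{equation*}
	As $q(n)^2$ is an integer, it is at most $n$.

	For the second claim, recall the classical identity $f_j^2 + f_{j+1}^2 = f_{2j+2}$.
	Subtracting two consecutive instances gives $f_{j+2}^2 = f_{2j+3} + f_j^2$.
	Lemma~\ref{lem:klarner} therefore yields $q(f_{j+2}^2) = q(f_j^2) + q(f_{j+1}^2)$, and the claim follows from $q(1) = 1$ and $q(4) = 2$.
\end{proof}

For $N = f_j^2$, Lemma~\ref{lem:max} gives $N^{p/2} \le S_F^{(p)}(N) \le N^{p/2+1}$.
Letting $j \to +\infty$ and using Theorem~\ref{thm:main}, we obtain $p/2 \le (\log \lambda_p)/\log \varphi \le p/2 + 1$. \qed

\section{Proof of Theorem~\ref{thm:algebraic}}

We find a linear recurrence for mixed power sums, as Stanley~\cite{Stanley} does for $T_\ell$.
The splitting that we use is a discrete counterpart of the three second-order identities of Strichartz, Taylor, and Zhang~\cite{STZ}, on which~\cite{LN} is based.

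Let $D_\ell$ be the set of pairs of integers $(u,v)$ with $u \ge 1$, $v \ge 0$, and $u + v = f_\ell$.
Let $w_\ell$ be the column vector with entries
\begin{equation*}
	w_{\ell,i} := \sum_{(u,v) \in D_\ell} q(u)^i q(v)^{p-i} \qquad (0 \le i \le p) ,
\end{equation*}
so that $w_{\ell,p} = S_F^{(p)}(f_\ell)$.
Split $D_{\ell+3}$ into three parts according to the first coordinate.
With $s := q(u)$ and $t := q(v)$, Lemma~\ref{lem:klarner} gives the following table.
\begin{center}
	\begin{tabular}{llll}
		\toprule
		first coordinate in & element of $D_{\ell+3}$ & range of $(u,v)$ & values of $q$ \\
		\midrule
		$(0, f_{\ell+1}]$ & $(u,\ f_{\ell+2} + v)$ & $D_{\ell+1}$ & $(s,\ s+t)$ \\
		$(f_{\ell+1}, f_{\ell+2}]$ & $(f_{\ell+1} + u,\ f_{\ell+1} + v)$ & $D_{\ell}$ & $(s+t,\ s+t)$ \\
		$(f_{\ell+2}, f_{\ell+3}]$ & $(f_{\ell+2} + u,\ v)$ & $D_{\ell+1}$ & $(s+t,\ t)$ \\
		\bottomrule
	\end{tabular}
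\end{center}
By the binomial theorem,
\begin{equation*}
	s^i (s+t)^{p-i} + (s+t)^i t^{p-i} = \sum_{j=0}^p A_{ij} s^j t^{p-j}, \qquad
	(s+t)^p = \sum_{j=0}^p B_{ij} s^j t^{p-j} .
\end{equation*}
Hence $w_{\ell+3} = A w_{\ell+1} + B w_\ell$ for all $\ell \ge 1$.
Equivalently,
\begin{equation*}
	\begin{pmatrix} w_\ell \\ w_{\ell+1} \\ w_{\ell+2} \end{pmatrix}
	= M^{\ell-1} \begin{pmatrix} w_1 \\ w_2 \\ w_3 \end{pmatrix},
	\qquad
	M := \begin{pmatrix} 0 & I & 0 \\ 0 & 0 & I \\ B & A & 0 \end{pmatrix} .
\end{equation*}
The block companion matrix $M$ is nonnegative, with characteristic polynomial $\det(X^3 I - XA - B)$.
Index its rows and columns by the pairs $(k,i)$, where $k \in \{0,1,2\}$ is the block.
Since $B$ is positive, the graph of $M$ contains the paths $(0,i) \to (1,i) \to (2,i) \to (0,j)$ for all $i$ and $j$.
So it is strongly connected and has a cycle of length $3$.
It also has a cycle of length $2$, since $A_{00} > 0$.
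Thus $M$ is primitive.

By the Perron--Frobenius theorem, the spectral radius $\rho$ of a primitive matrix $M$ is a positive eigenvalue, and $\rho^{-\ell} M^\ell$ converges to a matrix with positive entries~\cite[Sections~8.4--8.5]{HJ}.
As the initial vector is nonnegative and nonzero, we get $S_F^{(p)}(f_\ell) \sim c \rho^\ell$ for some $c > 0$.
This recovers the asymptotic formula along the Fibonacci numbers found in~\cite{Sanna}, and comparison with Theorem~\ref{thm:main} gives $\rho = \lambda_p$. \qed

\begin{thebibliography}{99}

\bibitem{Berstel}
J.~Berstel, \emph{An exercise on Fibonacci representations}, Theor. Inform. Appl. \textbf{35} (2001), 491--498.

\bibitem{CJ}
S.~Chow and O.~Jones, \emph{On the variance of the Fibonacci partition function}, J. Number Theory \textbf{257} (2024), 341--353.

\bibitem{CJ26}
S.~Chow and O.~Jones, \emph{On short averages of the Fibonacci partition function}, arXiv:2610.39817.

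\bibitem{CS}
S.~Chow and T.~Slattery, \emph{On Fibonacci partitions}, J. Number Theory \textbf{225} (2021), 310--326.

\bibitem{CKL}
M.~Coons, S.~Kristensen, and M.~L.~Laursen, \emph{Asymptotics for partitions over the Fibonacci numbers and related sequences, II}, arXiv:2611.04869.

\bibitem{Garsia}
A.~M.~Garsia, \emph{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. \textbf{102} (1962), 409--432.

\bibitem{HJ}
R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{Kempton}
T.~Kempton, \emph{The dynamics of the Fibonacci partition function}, arXiv:2311.06006.

\bibitem{LN}
K.-S.~Lau and S.-M.~Ngai, \emph{$L^q$-spectrum of the Bernoulli convolution associated with the golden ratio}, Studia Math. \textbf{131} (1998), 225--251.

\bibitem{PS}
Y.~Peres and B.~Solomyak, \emph{Existence of $L^q$ dimensions and entropy dimension for self-conformal measures}, Indiana Univ. Math. J. \textbf{49} (2000), 1603--1621.

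\bibitem{Sanna}
C.~Sanna, \emph{A note on the power sums of the number of Fibonacci partitions}, Discrete Anal. 2025:2, 13~pp.

\bibitem{Shmerkin}
P.~Shmerkin, \emph{Overlapping self-affine sets}, arXiv:math/0408203.

\bibitem{Stanley}
R.~P.~Stanley, \emph{Theorems and conjectures on some rational generating functions}, arXiv:2101.02131.

\bibitem{Stockmeyer}
P.~K.~Stockmeyer, \emph{A smooth tight upper bound for the Fibonacci representation function $R(n)$}, Fibonacci Quart. \textbf{46/47} (2008/2009), 103--106.

\bibitem{STZ}
R.~S.~Strichartz, A.~Taylor, and T.~Zhang, \emph{Densities of self-similar measures on the line}, Experiment. Math. \textbf{4} (1995), 101--128.

\end{thebibliography}

\end{document}
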